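\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notations}
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\EW}{\mathcal{E}^W}
\newcommand{\ES}{\mathcal{E}^S}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\parti}{\mathrm{Part}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\rmbool}{\mathrm{Bool}}
\newcommand{\bfbool}{\mathbf{Bool}}
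\newcommand{\rmboolmax}{\mathrm{Bool}_{\mathrm{max}}}
\newcommand{\bfboolmax}{\mathbf{Bool}_{\mathrm{max}}}
\newcommand{\dq}{/\!\!/}
\newcommand{\eps}{\epsilon_\delta}
\newcommand{\dcan}{\delta^{\mathrm{can}}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title{A double bialgebra on all boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foissy constructed a double bialgebra on an inductively defined subspecies $\rmboolmax$ of the species of boolean functions, and showed that the usual contraction does not allow a larger one. We describe $\rmboolmax$ explicitly, in terms of building sets and hyperplane arrangements. We then correct the contraction outside $\rmboolmax$, and extend the double bialgebra to all boolean functions. At the level of species, the structure constants of this extension are $0$ and $1$.

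We also construct a second extension, with integer coefficients of both signs, which is characterized by its leading terms and commutes with $f\mapsto-f$. No extension with nonnegative coefficients has this symmetry. Finally, we show that the subbialgebra of matroids has no second coproduct with the same counit and nonnegative coefficients.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 16T05 16T30 06E30 05B35

\tableofcontents

\section*{Introduction}

A double bialgebra has one product and two coproducts $\Delta$ and $\delta$, and the operations of the first bialgebra are morphisms of comodules over the second. Rooted trees \cite{CEM}, graphs \cite{Fgraphs} and hypergraphs \cite{EF} give examples. There, $\delta$ is a sum over partitions into connected pieces, which are contracted in one tensor factor and kept in the other. This second coproduct singles out a polynomial invariant and computes the antipode \cite{Fantipode}.

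Motivated by matroids, Foissy \cite{F} looked for such a structure on the species $\rmbool$ of boolean functions, that is, of maps $f:\calP(X)\longrightarrow\Z$ with $f(\emptyset)=0$. The product is the direct sum, and $\Delta$ is given by restrictions. A partition $\pi$ of $X$ defines a contraction $f/\pi$, which evaluates $f$ on unions of blocks, and a function $f|\pi$, the product of the restrictions of $f$ to the blocks. The coproducts studied in \cite{F} have the form
\begin{equation}\label{eqform}
\delta(f)=\sum_{\pi\in\mathcal{E}(f)}f/\pi\otimes f|\pi,
\end{equation}
where $\mathcal{E}(f)$ is a set of partitions. The main result of \cite{F} is that no such coproduct gives a twisted double bialgebra on $\rmbool$, and that there is a largest subspecies $\rmboolmax$ on which one does. On $\rmboolmax$, the set $\mathcal{E}(f)$ has to be the set $\EW(f)$ of partitions into indecomposable blocks. This subspecies contains the functions attached to hypergraphs and to matroids. It is defined by induction, and is made explicit in \cite{F} only on sets with at most three elements.

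\medskip
We first determine $\rmboolmax$ on every finite set (Theorem \ref{theomax}). The subsets on which $f$ is indecomposable form a building set $\calB(f)$, and $f$ belongs to $\rmboolmax$ if, and only if,
\[f(Y)\neq f(Y_1)+\cdots+f(Y_k)\]
whenever $Y\in\calB(f)$ and $\{Y_1,\ldots,Y_k\}$ is a coarsest partition of $Y$ into at least two elements of $\calB(f)$. Conversely, any building set, with any integer values subject to these conditions, comes from a unique element of $\rmboolmax$.

Our main result removes the restriction to $\rmboolmax$. We define a corrected contraction $f\dq\pi$, which moves some values of $f/\pi$ away from finitely many forbidden integers. Theorem \ref{theomain} states that
\[\delta^+(f)=\sum_{\pi\in\EW(f)}f\dq\pi\otimes f|\pi\]
makes the whole species $\rmbool$ a twisted double bialgebra, and that it agrees with (\ref{eqform}) exactly on $\rmboolmax$. The product, the first coproduct and the counits are those of \cite{F}. Consequently, the characterization of the polynomial invariant $\Phi$ and the antipode formula, given in \cite{F} for $\rmboolmax$, extend to all boolean functions (Corollary \ref{corphi}). In the two-parameter family of bialgebras of \cite{F}, those that admit a double structure are exactly the commutative ones (Corollary \ref{corq}).

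The correction involves a choice. If negative coefficients are allowed, no choice is needed: by Theorem \ref{theocan}, there is a unique second coproduct $\dcan$ on $\rmbool$, with the same counit, whose leading terms are $f/\pi\otimes f|\pi$. It has integer coefficients, and it also extends the coproduct of $\rmboolmax$. We then show that these results cannot be improved in three natural directions.
\begin{itemize}
\item $\dcan$ commutes with $f\mapsto nf$ for all $n\neq0$, and $\delta^+$ does for all $n>0$. No extension with nonnegative coefficients commutes with $f\mapsto-f$ (Theorem \ref{theosign}).
\item If $\Z$ is replaced by a nonzero abelian group, an extension with nonnegative coefficients exists if, and only if, the group is infinite (Proposition \ref{propgroup}).
\item On the subbialgebra of matroids, no second coproduct with the same counit has nonnegative coefficients, whatever its form. The same holds for graphic and for linear matroids (Theorem \ref{theomat}).
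\end{itemize}

Several of our tools are classical. Building sets are due to Schmitt \cite{Schmitt} and to De Concini and Procesi \cite{DCP}; their restriction Hopf algebra is studied in \cite{Schmitt,GS}. The primitive elements of Lemma \ref{lemprim} come from the M\"obius inversion used for graphs in \cite{Schmitt,AM2}. After \cite{F}, Foissy developed a general theory of combinatorial twisted double bialgebras \cite{FCTB}. It gives a central role to connectedness systems in the cocommutative case, and contains cancellation-free antipode formulas; we do not use its results. Fl\o ystad and Manchon \cite{FM1,FM2} obtain cointeractions for submodular functions, with a different first coproduct, which is not cocommutative.

\medskip
The text has five sections. Section \ref{s1} collects the definitions and the results that we quote. Section \ref{s2} describes $\rmboolmax$. The coproducts $\delta^+$ and $\dcan$ are constructed in Sections \ref{s3} and \ref{s4}, and Section \ref{s5} contains the obstructions.

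\begin{notation}
\begin{enumerate}
\item The base field $\K$ has characteristic zero. We write $[n]=\{1,\ldots,n\}$. The letters $X,Y,Z$ stand for finite sets, and $\calP(X)$ is the power set of $X$.
\item We use partitions where \cite{F} uses equivalences. The set of partitions of $X$ is $\parti(X)$, and $\pi\leq\rho$ means that $\pi$ refines $\rho$. The partition into singletons is $0_X$, and is identified with $X$. If $X\neq\emptyset$, we put $1_X=\{X\}$.
\item If $A\subseteq\pi$ is a set of blocks, $\wh A$ is their union. Thus $A$ is a partition of $\wh A$.
\item If $\pi\leq\rho$, then $\rho/\pi$ is the partition of the set $\pi$ induced by $\rho$. It is identified with $\rho$ through $A\mapsto\wh A$.
\end{enumerate}
\end{notation}

\section{Reminders}\label{s1}

\subsection{Double bialgebras}

A double bialgebra $(H,m,\Delta,\delta)$ consists of two bialgebras $(H,m,\Delta)$ and $(H,m,\delta)$, with counits $\varepsilon_\Delta$ and $\eps$, such that for all $x\in H$,
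\begin{align}\label{eqcoint}
(\Delta\otimes\id)\circ\delta(x)&=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta(x),&(\varepsilon_\Delta\otimes\id)\circ\delta(x)&=\varepsilon_\Delta(x)1.
\end{align}
Here $m_{1,3,24}(a\otimes b\otimes c\otimes d)=a\otimes c\otimes bd$. The algebra $\K[T]$ is an example, with $\Delta(T)=T\otimes1+1\otimes T$ and $\delta(T)=T\otimes T$.

\begin{theo}[{\cite[Corollary 2.3 and Theorem 3.9]{Fantipode}}]\label{theopoly}
Let $H$ be a double bialgebra such that $(H,m,\Delta)$ is connected. There is a unique bialgebra morphism $\Phi:(H,m,\Delta)\longrightarrow(\K[T],m,\Delta)$ such that $\Phi(x)(1)=\eps(x)$ for all $x$. It is the unique double bialgebra morphism from $H$ to $\K[T]$. The antipode of $(H,m,\Delta)$ is $(\mu\otimes\id)\circ\delta$, where $\mu(x)=\Phi(x)(-1)$.
\end{theo}

\subsection{Boolean functions}

The following material is from \cite[Sections 2 and 3]{F}. Let $\rmbool(X)$ be the set of boolean functions on $X$, and $\bfbool(X)$ the vector space with this basis. The function on $\emptyset$ is denoted by $1$, and the restriction of $f$ to $\calP(Y)$ by $f_{|Y}$. For $f\in\rmbool(X)$, $g\in\rmbool(Y)$ and $h\in\rmbool(X\sqcup Y)$, put
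\begin{align*}
(f\star g)(A)&=f(A\cap X)+g(A\cap Y),&\Delta_{X,Y}(h)&=h_{|X}\otimes h_{|Y}.
\end{align*}
This makes $\bfbool$ a commutative and cocommutative twisted bialgebra; $\star$ is the product $\star_1$ of \cite{F}. The bosonic Fock functor \cite{AM1} turns it into a graded connected bialgebra $\calH_{\bfbool}$, with basis the isomorphism classes $\ov f$. The class of the function on one point with value $c$ is denoted by $\bullet_c$. For a nonzero integer $n$, let $D_n$ be the linear endomorphism of $\bfbool$ which sends $f$ to the function $A\mapsto nf(A)$.

A function on a nonempty set is decomposable if it is a product of two functions on nonempty sets, and indecomposable otherwise. Every $f\in\rmbool(X)$ is, in a unique way, a product of indecomposable functions. Their underlying sets are the components of $f$, and their number is $\ic(f)$. The function $f$ is modular if its components are singletons, that is, if $f(A)=\sum_{x\in A}f(\{x\})$ for all $A$. From now on, $\eps$ is the character of $\bfbool$ equal to $1$ on modular functions and to $0$ on the others.

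For $\pi\in\parti(X)$, the functions $f/\pi\in\rmbool(\pi)$ and $f|\pi\in\rmbool(X)$ are
\begin{align*}
(f/\pi)(A)&=f(\wh A),&f|\pi&=\prod_{Y\in\pi}f_{|Y}.
\end{align*}
The partition $\pi$ is weak for $f$ if $f_{|Y}$ is indecomposable for all $Y\in\pi$. It is strong if, in addition, $\ic(f/\pi)=\ic(f)$. The sets of weak and of strong partitions are $\EW(f)$ and $\ES(f)$. We put $\delta^W_\pi(f)=f/\pi\otimes f|\pi$ if $\pi\in\EW(f)$, and $\delta^W_\pi(f)=0$ otherwise. The maps $\delta^S_\pi$ are defined in the same way from $\ES$.

\subsection{Contraction-restriction coproducts}

We state the axioms of \cite{Fcontr} with the counit fixed to be $\eps$.

\begin{defi}\label{defiaxioms}
Let $\calQ$ be a twisted subbialgebra of $\bfbool$. A contraction-restriction coproduct on $\calQ$ is a family of linear maps $\delta_\pi:\calQ(X)\longrightarrow\calQ(\pi)\otimes\calQ(X)$, for $\pi\in\parti(X)$, which commutes with bijections and satisfies the following axioms.
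\begin{itemize}
\item[(A1)] $\delta_\emptyset(1)=1\otimes1$. For $x\in\calQ(X)$ and $y\in\calQ(Y)$, $\delta_\pi(x\star y)=\delta_{\pi_1}(x)\star\delta_{\pi_2}(y)$ if $\pi=\pi_1\sqcup\pi_2$ with $\pi_1\in\parti(X)$ and $\pi_2\in\parti(Y)$, and $\delta_\pi(x\star y)=0$ if $\pi$ is not of this form.
\item[(A2)] $(\id\otimes\delta_\pi)\circ\delta_\rho$ is equal to $(\delta_{\rho/\pi}\otimes\id)\circ\delta_\pi$ if $\pi\leq\rho$, and to $0$ otherwise.
\item[(A3)] $(\id\otimes\eps)\circ\delta_\pi$ is equal to $\id$ if $\pi=0_X$, and to $0$ otherwise; and $\sum_\pi(\eps\otimes\id)\circ\delta_\pi=\id$.
\item[(A4)] For $\pi_1\in\parti(Y)$ and $\pi_2\in\parti(Z)$,
\[(\Delta_{\pi_1,\pi_2}\otimes\id)\circ\delta_{\pi_1\sqcup\pi_2}=m_{1,3,24}\circ(\delta_{\pi_1}\otimes\delta_{\pi_2})\circ\Delta_{Y,Z}.\]
\end{itemize}
\end{defi}

Summing over $\pi$ and passing to isomorphism classes then gives a double bialgebra \cite{Fcontr}.

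A set subspecies of $\rmbool$ is convenient if it contains $1$, is stable under products, restrictions and contractions by weak partitions, and satisfies $\EW(f)=\ES(f)$ for all its elements $f$.

\begin{theo}[{\cite[Theorems 3.17 and 3.22, Proposition 3.24]{F}}]\label{theofoissy}\leavevmode
\begin{enumerate}
\item $\delta^S$ satisfies (A1), (A2) and (A3) on $\bfbool$.
\item There is a convenient subspecies $\rmboolmax$ which contains all the others. On its linearization $\bfboolmax$, $\delta^W=\delta^S$ is a contraction-restriction coproduct.
\end{enumerate}
\end{theo}

\section{The maximal convenient subspecies}\label{s2}

\subsection{Building sets}

\begin{defi}
A building set on $X$ is a set $\calB$ of nonempty subsets of $X$ which contains the singletons, and contains the union of any two of its elements that meet. A splitting of $Y\in\calB$ is a partition $\rho$ of $Y$ into at least two elements of $\calB$, such that $\wh A\notin\calB$ for every $A\subsetneq\rho$ with $|A|\geq2$.
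\end{defi}

For $A\subseteq X$, the maximal elements of $\calB\cap\calP(A)$ form a partition of $A$, denoted by $\Max_\calB(A)$. A map $u:\calB\longrightarrow\Z$ defines a boolean function
\[\langle\calB,u\rangle:A\longmapsto\sum_{Y\in\Max_\calB(A)}u(Y),\]
which coincides with $u$ on $\calB$.

If $\pi$ is a partition of $X$ into elements of $\calB$, then $\calB/\pi=\{A\subseteq\pi\mid\wh A\in\calB\}$ is a building set on $\pi$. For $A\subseteq\pi$, each block in $A$ lies in an element of $\Max_\calB(\wh A)$. Hence $C\mapsto\wh C$ is a bijection from $\Max_{\calB/\pi}(A)$ to $\Max_\calB(\wh A)$. If $A\in\calB/\pi$, the map $C\mapsto\wh C$ also sends every splitting of $A$ to a splitting of $\wh A$.

\begin{lemma}\label{lembuild}
For $f\in\rmbool(X)$, let $\calB(f)$ be the set of $Y\subseteq X$ such that $f_{|Y}$ is indecomposable.
\begin{enumerate}
\item $\calB(f)$ is a building set, and $\Max_{\calB(f)}(A)$ is the set of components of $f_{|A}$. In particular, $f=\langle\calB(f),f\rangle$.
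\item Let $g=\langle\calB,u\rangle$. Then $\calB(g)\subseteq\calB$. If $Y$ is a minimal element of $\calB\setminus\calB(g)$, then $Y$ has a splitting $\rho$ in $\calB$ such that $u(Y)=\sum_{Z\in\rho}u(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $f_{|A}=f_{|A_1}\star f_{|A_2}$ and $Y\subseteq A$, then $f_{|Y}=f_{|Y\cap A_1}\star f_{|Y\cap A_2}$. So an element of $\calB(f)$ contained in $A$ lies in $A_1$ or in $A_2$. If $A$ is the union of two elements of $\calB(f)$ that meet, both lie on the same side, and the other side is empty. Thus $\calB(f)$ is a building set. The same observation shows that each element of $\calB(f)\cap\calP(A)$ lies in a component of $f_{|A}$, which gives the second assertion.

2. For $A'\subseteq A$, $\Max_\calB(A')$ is the disjoint union of the sets $\Max_\calB(A'\cap Y)$, for $Y\in\Max_\calB(A)$. So $g_{|A}$ is the product of the $g_{|Y}$, for $Y\in\Max_\calB(A)$. If $A$ is nonempty and not in $\calB$, there are at least two factors. Hence $\calB(g)\subseteq\calB$.

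Let $Y$ be minimal in $\calB\setminus\calB(g)$, and let $\rho$ be the set of components of $g_{|Y}$. It has at least two blocks, all in $\calB$. If $A\subsetneq\rho$ and $|A|\geq2$, then $\wh A\notin\calB(g)$ and $\wh A\subsetneq Y$, so $\wh A\notin\calB$ by minimality. Thus $\rho$ is a splitting, and $u(Y)=g(Y)=\sum_{Z\in\rho}g(Z)=\sum_{Z\in\rho}u(Z)$.
\end{proof}

We shall use freely that $\calB(f_{|Y})=\calB(f)\cap\calP(Y)$ and $\calB(f\star g)=\calB(f)\sqcup\calB(g)$. The weak partitions for $f$ are the partitions into elements of $\calB(f)$. For such a partition, the first item and the bijection above give
\begin{equation}\label{eqquot}
f/\pi=\big\langle\calB(f)/\pi,\;A\mapsto f(\wh A)\big\rangle.
\end{equation}

\subsection{An explicit description}

We say that a pair $(\calB,u)$ is \emph{generic} if $u(Y)\neq\sum_{Z\in\rho}u(Z)$ for every $Y\in\calB$ and every splitting $\rho$ of $Y$.

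\begin{theo}\label{theomax}
For $f\in\rmbool(X)$, the three conditions below are equivalent.
\begin{enumerate}
\item $f\in\rmboolmax(X)$.
\item $\EW(f_{|Y})=\ES(f_{|Y})$ for all $Y\subseteq X$.
\item The pair $(\calB(f),f)$ is generic.
\end{enumerate}
Moreover, $(\calB,u)\mapsto\langle\calB,u\rangle$ is a bijection from the set of generic pairs on $X$ to $\rmboolmax(X)$.
\end{theo}

\begin{proof}
By Lemma \ref{lembuild}, if $(\calB,u)$ is generic, then $\calB(\langle\calB,u\rangle)=\calB$. So the map of the statement is a bijection onto the set of functions satisfying 3, and only the equivalence remains to be proved.

$1\Longrightarrow2$. This holds because $\rmboolmax$ is convenient.

$2\Longrightarrow3$. Let $\rho$ be a splitting of $Y\in\calB(f)$. It is weak for $f_{|Y}$, hence strong, so $g=f_{|Y}/\rho$ is indecomposable. The building set $\calB(f_{|Y})/\rho$ consists of $\rho$ and the singletons. By (\ref{eqquot}), $g(A)=\sum_{Z\in A}f(Z)$ for all $A\subsetneq\rho$. As $|\rho|\geq2$, $g$ is not modular, so this equality fails for $A=\rho$.

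$3\Longrightarrow1$. It suffices to show that the functions satisfying 3 form a convenient subspecies. They include $1$, and are stable under products and restrictions. Let $f$ be one of them, and $\pi\in\EW(f)$. Splittings in $\calB(f)/\pi$ give splittings in $\calB(f)$, so the pair in (\ref{eqquot}) is generic. Hence $\calB(f/\pi)=\calB(f)/\pi$, and $f/\pi$ satisfies 3. Finally,
\[\ic(f/\pi)=|\Max_{\calB(f)/\pi}(\pi)|=|\Max_{\calB(f)}(X)|=\ic(f),\]
so $\pi$ is strong.
\end{proof}

Thus $\rmboolmax(X)$ is a disjoint union, over the building sets $\calB$ on $X$, of complements in $\Z^\calB$ of explicit finite unions of hyperplanes.

\begin{example}\label{exgraph}
By M\"obius inversion, every $f\in\rmbool(X)$ comes from a unique hypergraph on $X$ with nonzero integer weights, $f(A)$ being the total weight of the hyperedges contained in $A$. We have $f_{|A_1\sqcup A_2}=f_{|A_1}\star f_{|A_2}$ exactly when no hyperedge contained in $A_1\sqcup A_2$ meets both parts. So $\calB(f)$ is the set of connected subsets. Moreover, $f(Y)-\sum_{Z\in\rho}f(Z)$ is the total weight of the hyperedges contained in $Y$ and in no block of $\rho$.

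For a graph, every splitting has two blocks, as the union of two adjacent blocks is connected. Therefore a weighted graph gives an element of $\rmboolmax$ if, and only if, no bond (minimal edge cut) of a connected induced subgraph has total weight zero.
\end{example}

\begin{example}\label{exk}
In general, splittings with any number of blocks are needed. Let $k\geq2$ and $X=[k+1]$, and take the hyperedges $\{1,2\}$, $X\setminus\{1\}$ and $X\setminus\{2\}$, with weights $2$, $1$ and $-1$. Then $\calB(f)$ consists of the singletons, the hyperedges and $X$. A hyperedge only splits into singletons, and its condition holds. The set $X$ has three splittings, each formed by one hyperedge and singletons, and the corresponding differences are $0$, $1$ and $3$. So $f\notin\rmboolmax(X)$, and the only splitting which shows it has $k$ blocks.
\end{example}

\section{Extension to all boolean functions}\label{s3}

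\subsection{The corrected contraction}

The usual contraction can disconnect an indecomposable function, through an accidental equality between its values. We replace the value on a contracted set by one which avoids these equalities, for the present contraction and for all later ones.

\begin{defi}\label{defiw}
For an indecomposable $f\in\rmbool(X)$, we define a finite set $F(f)\subset\Z$, an integer $w(f)$ and the set $V(f)=\{f(X),w(f)\}$ by induction on $|X|$.
\begin{itemize}
\item $F(f)$ is the set of sums $\sum_{Z\in\rho}a_Z$, where $\rho$ is a splitting of $X$ in $\calB(f)$ and $a_Z\in V(f_{|Z})$ for all $Z\in\rho$.
\item $w(f)$ is the first of the integers $f(X)$, $f(X)+d$, $f(X)+2d,\ldots$ which is not in $F(f)$, where $d\geq0$ is the greatest common divisor of the values of $f$.
\end{itemize}
\end{defi}

If $|X|=1$, then $F(f)=\emptyset$. If $|X|\geq2$, then $f$ is not the zero function, so $d>0$. Hence $w(f)$ is well defined. It depends only on the isomorphism class of $f$, and
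\begin{equation}\label{eqw}
w(f)\notin F(f),\qquad\qquad f(X)\notin F(f)\Longrightarrow w(f)=f(X).
\end{equation}

\begin{defi}
Let $f\in\rmbool(X)$ and $\pi\in\EW(f)$. The corrected contraction of $f$ by $\pi$ is $f\dq\pi=\langle\calB(f)/\pi,u\rangle\in\rmbool(\pi)$, where
\[u(A)=\begin{cases}
f(\wh A)&\text{if }|\wh A|=|A|,\\
w(f_{|\wh A})&\text{if }|\wh A|>|A|.
\end{cases}\]
\end{defi}

The first case occurs when all the blocks in $A$ are singletons. As $u(A)$ depends only on $f_{|\wh A}$ and on $A$, we have, for weak partitions and for $A\subseteq\pi$,
\begin{align}\label{eqlocal}
f\dq0_X&=f,&(f\dq\pi)_{|A}&=f_{|\wh A}\dq A,&(f_1\star f_2)\dq(\pi_1\sqcup\pi_2)&=(f_1\dq\pi_1)\star(f_2\dq\pi_2).
\end{align}

The next lemma is the main step. It shows that indecomposability is preserved, and that a corrected value never has to be corrected again.

\begin{lemma}\label{lemkey}
Let $\pi\in\EW(f)$ and $g=f\dq\pi$. Then $\calB(g)=\calB(f)/\pi$, and $w(g_{|A})=w(f_{|\wh A})$ for all $A\in\calB(g)$.
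\end{lemma}

\begin{proof}
Put $\calB'=\calB(f)/\pi$. By Lemma \ref{lembuild}, $\calB(g)\subseteq\calB'$. We prove by induction on $|A|$ that every $A\in\calB'$ belongs to $\calB(g)$ and satisfies the equality. If $|\wh A|=|A|$, then $g_{|A}=f_{|\wh A}$ by (\ref{eqlocal}), and both assertions hold.

Assume that $|\wh A|>|A|$. Then $g(A)=w(f_{|\wh A})\notin F(f_{|\wh A})$. Let $C\in\calB'$, with $C\subsetneq A$. By induction, $C\in\calB(g)$ and $w(g_{|C})=w(f_{|\wh C})$. By definition of $g$, $g(C)\in V(f_{|\wh C})$. So $V(g_{|C})\subseteq V(f_{|\wh C})$. If $\{C_1,\ldots,C_k\}$ is a splitting of $A$ in $\calB'$, then $\{\wh C_1,\ldots,\wh C_k\}$ is a splitting of $\wh A$ in $\calB(f)$, and therefore
\begin{equation}\label{eqincl}
V(g_{|C_1})+\cdots+V(g_{|C_k})\subseteq F(f_{|\wh A}).
\end{equation}
In particular, $g(A)\neq g(C_1)+\cdots+g(C_k)$. If $A$ were not in $\calB(g)$, it would be minimal in $\calB'\setminus\calB(g)$, and this would contradict the second item of Lemma \ref{lembuild}. So $A\in\calB(g)$.

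Now $\calB(g)$ and $\calB'$ have the same elements contained in $A$, so $A$ has the same splittings in both. By (\ref{eqincl}), $F(g_{|A})\subseteq F(f_{|\wh A})$. Hence $g(A)\notin F(g_{|A})$, and (\ref{eqw}) gives $w(g_{|A})=g(A)=w(f_{|\wh A})$.
\end{proof}

\begin{lemma}\label{lemtrans}
Let $\pi\in\EW(f)$ and $\rho\geq\pi$. Then $\rho\in\EW(f)$ if, and only if, $\rho/\pi\in\EW(f\dq\pi)$. In this case,
\begin{align*}
(f\dq\pi)\dq(\rho/\pi)&=f\dq\rho,&(f\dq\pi)|(\rho/\pi)&=(f|\rho)\dq\pi.
\end{align*}
\end{lemma}

\begin{proof}
Put $g=f\dq\pi$. The equivalence follows from $\calB(g)=\calB(f)/\pi$. For the same reason, $g\dq(\rho/\pi)$ and $f\dq\rho$ are defined from the same building set $\calB(f)/\rho$, and it suffices to compare their values on an element $C$ of it. Let $Y\subseteq X$ be the union of the blocks in $C$, and $A$ the set of blocks of $\pi$ contained in $Y$. Then $|C|\leq|A|\leq|Y|$.
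\begin{itemize}
\item If $|C|<|A|$, the two values are $w(g_{|A})$ and $w(f_{|Y})$. They are equal by Lemma \ref{lemkey}.
\item If $|C|=|A|$, the first value is $g(A)$. This is $f(Y)$ if $|C|=|Y|$, and $w(f_{|Y})$ otherwise, so it equals the second value.
\end{itemize}
By (\ref{eqlocal}), both sides of the last equality are the product of the $f_{|\wh A}\dq A$, for $A\in\rho/\pi$.
\end{proof}

\subsection{The second coproduct}

\begin{theo}\label{theomain}
For $f\in\rmbool(X)$ and $\pi\in\parti(X)$, put
\[\delta^+_\pi(f)=\begin{cases}
f\dq\pi\otimes f|\pi&\text{if }\pi\in\EW(f),\\
0&\text{otherwise}.
\end{cases}\]
\begin{enumerate}
\item $\delta^+$ is a contraction-restriction coproduct on $\bfbool$. Hence $(\calH_{\bfbool},\star,\Delta,\delta^+)$ is a double bialgebra, with counits $\varepsilon_\Delta$ and $\eps$.
\item We have $\delta^+_\pi(f)=\delta^W_\pi(f)$ for all $\pi$ if, and only if, $f\in\rmboolmax(X)$.
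\item $\delta^+_\pi\circ D_n=(D_n\otimes D_n)\circ\delta^+_\pi$ for all $n>0$.
\end{enumerate}
\end{theo}

\begin{proof}
1. The construction commutes with bijections. We check the four axioms.

(A1). The weak partitions for $f_1\star f_2$ are the $\pi_1\sqcup\pi_2$, with $\pi_i\in\EW(f_i)$. The axiom follows from the third equality of (\ref{eqlocal}).

(A2). The elements of $\calB(f|\rho)$ are those of $\calB(f)$ which lie in a block of $\rho$. So $(\id\otimes\delta^+_\pi)\circ\delta^+_\rho(f)$ is zero unless $\pi\leq\rho$ and both partitions are weak for $f$. When $\pi\leq\rho$, Lemma \ref{lemtrans} shows that $(\delta^+_{\rho/\pi}\otimes\id)\circ\delta^+_\pi(f)$ is also zero unless both are weak. If they are, the same lemma and $(f|\rho)|\pi=f|\pi$ show that the two sides are equal to
\[f\dq\rho\otimes(f|\rho)\dq\pi\otimes f|\pi.\]

(A3). Let $\pi\in\EW(f)$. The components of $f|\pi$ are the blocks of $\pi$. So $f|\pi$ is modular exactly when $\pi=0_X$, and then $f\dq\pi=f$. By Lemma \ref{lemkey}, $f\dq\pi$ is modular exactly when $\calB(f)/\pi$ contains only singletons. This means that $\pi$ is the set of components of $f$, and then $f|\pi=f$.

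(A4). Let $f\in\rmbool(Y\sqcup Z)$. The partition $\pi_1\sqcup\pi_2$ is weak for $f$ if, and only if, $\pi_1$ is weak for $f_{|Y}$ and $\pi_2$ is weak for $f_{|Z}$. If not, both sides vanish on $f$. If so, by (\ref{eqlocal}), both give
\[f_{|Y}\dq\pi_1\otimes f_{|Z}\dq\pi_2\otimes f|(\pi_1\sqcup\pi_2).\]

2. Let $f\in\rmboolmax(X)$. We show that $w(f_{|Y})=f(Y)$ for $Y\in\calB(f)$, by induction on $|Y|$. By the induction hypothesis, $F(f_{|Y})$ is the set of sums $\sum_{Z\in\rho}f(Z)$, for the splittings $\rho$ of $Y$. It does not contain $f(Y)$, by Theorem \ref{theomax}, and (\ref{eqw}) applies. By (\ref{eqquot}), $f\dq\pi=f/\pi$ for all weak $\pi$.

Conversely, assume that $f\dq\pi=f/\pi$ for all weak $\pi$. Let $Y\in\calB(f)$, with $|Y|\geq2$. Taking for $\pi$ the partition formed by $Y$ and singletons, we obtain $f(Y)=w(f_{|Y})\notin F(f_{|Y})$. So $(\calB(f),f)$ is generic.

3. We have $\calB(D_nf)=\calB(f)$. For indecomposable $f$ and $n>0$, an induction on $|X|$ gives $F(D_nf)=nF(f)$ and $w(D_nf)=nw(f)$. So $D_n$ commutes with corrected contractions.
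\end{proof}

\begin{remark}\label{remw}
The proofs of the first two items use only (\ref{eqw}) and the invariance of $w$ under isomorphisms. Any other rule with these properties gives an extension of the coproduct of $\bfboolmax$.
\end{remark}

\begin{example}\label{exthree}
Let $f\in\rmbool([3])$ be the function of Example \ref{exk}, with $k=2$. It vanishes on singletons, and
\begin{align*}
f(\{1,2\})&=2,&f(\{2,3\})&=1,&f(\{1,3\})&=-1,&f([3])&=2.
\end{align*}
All partitions are weak. For $\pi_0=\{\{1,2\},\{3\}\}$, the function $f/\pi_0$ is modular, so $\delta^W$ does not satisfy (A3) on $f$. Here $F(f)=\{-1,1,2\}$ and $w(f)=3$. For every $\pi\neq0_{[3]}$, $f\dq\pi$ is obtained from $f/\pi$ by changing the value on the whole set from $2$ to $3$, and it is indecomposable.
\end{example}

\subsection{Consequences}

Let $\Phi:\calH_{\bfbool}\longrightarrow\K[T]$ be the bialgebra morphism attached to $\eps$. By \cite[Proposition 5.2]{F}, $\Phi(\ov f)(n)$ counts the maps $X\longrightarrow[n]$ such that $f$ is modular on each fiber. Theorems \ref{theopoly} and \ref{theomain} give the following extension of \cite[Theorem 5.1 and Proposition 5.5]{F}.

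\begin{cor}\label{corphi}
$\Phi$ is the unique double bialgebra morphism from $(\calH_{\bfbool},\star,\Delta,\delta^+)$ to $\K[T]$. Denoting by $S$ the antipode, for every boolean function $f$,
\begin{align*}
\Phi(\ov f)(TT')&=\sum_{\pi\in\EW(f)}\Phi(\ov{f\dq\pi})(T)\,\Phi(\ov{f|\pi})(T'),&
S(\ov f)&=\sum_{\pi\in\EW(f)}\Phi(\ov{f\dq\pi})(-1)\,\ov{f|\pi}.
\end{align*}
\end{cor}

For $q_1,q_2\in\Z$, the formula
\[(f\star_{q_1,q_2}g)(A)=q_1^{|A\cap Y|}f(A\cap X)+q_2^{|A\cap X|}g(A\cap Y),\]
where $f\in\rmbool(X)$ and $g\in\rmbool(Y)$, defines a bialgebra $(\calH_{\bfbool},\star_{q_1,q_2},\Delta)$. Up to isomorphism, it depends only on $q_1-q_2$ \cite[Theorem 2.19]{F}.

\begin{cor}\label{corq}
The bialgebra $(\calH_{\bfbool},\star_{q_1,q_2},\Delta)$ can be made a double bialgebra if, and only if, $q_1=q_2$.
\end{cor}

\begin{proof}
If $q_1=q_2$, we transport $\delta^+$ from the case $q_1=q_2=1$. For the converse, we use an argument of \cite{Fantipode}. If a double structure exists, the antipode is an algebra morphism, by Theorem \ref{theopoly}. It is also a bijective antimorphism, so the product is commutative. The two products of $\bullet_1$ and $\bullet_0$ take the values $q_1$ and $q_2$ on the whole set, so $q_1=q_2$.
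\end{proof}

\section{The canonical extension}\label{s4}

\subsection{Primitive elements}

The commutative twisted algebra $\bfbool$ is free on the indecomposable functions, so an algebra endomorphism is defined by giving their images, compatibly with bijections. We call it \emph{unitriangular} if it sends each indecomposable $f$ to $f$ plus a linear combination of decomposable functions. It then sends any $h$ to $h$ plus a combination of functions with more components. As $\ic\leq|X|$ on $\rmbool(X)$, it is invertible. Its inverse is unitriangular, and has integer coefficients if the endomorphism does.

For indecomposable $f\in\rmbool(X)$, define $p_f\in\bfbool(X)$ by induction on $|X|$, through
\[f=\sum_{\pi\in\EW(f)}\ \prod_{Y\in\pi}p_{f_{|Y}}.\]
Let $P$ be the algebra endomorphism sending each indecomposable $f$ to $p_f$. It is unitriangular, with integer coefficients. By multiplicativity, $h=\sum_{\pi\in\EW(h)}P(h|\pi)$ for every boolean function $h$. If $X\neq\emptyset$, an element of $\bfbool(X)$ is primitive if it is killed by $\Delta_{Y,Z}$ whenever $X=Y\sqcup Z$ with $Y,Z\neq\emptyset$.

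\begin{lemma}\label{lemprim}
For $h\in\rmbool(Y\sqcup Z)$,
\begin{equation}\label{eqprim}
\Delta_{Y,Z}\circ P(h)=\begin{cases}
P(h_{|Y})\otimes P(h_{|Z})&\text{if }h=h_{|Y}\star h_{|Z},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The $p_f$, for $f\in\rmbool(X)$ indecomposable, form a basis of the primitive elements of $\bfbool(X)$.
\end{lemma}

\begin{proof}
Formula (\ref{eqprim}) holds for $h$ as soon as $p_{h_{|C}}$ is primitive for each component $C$ of $h$. We prove that $p_f$ is primitive by induction on $|X|$. Let $X=Y\sqcup Z$, with $Y,Z\neq\emptyset$. By induction, (\ref{eqprim}) holds for $f|\pi$ when $\pi\neq1_X$. Applying $\Delta_{Y,Z}$ to the relation which defines $p_f$,
\[f_{|Y}\otimes f_{|Z}=\Delta_{Y,Z}(p_f)+\sum_{\substack{\pi_1\in\EW(f_{|Y})\\ \pi_2\in\EW(f_{|Z})}}P(f_{|Y}|\pi_1)\otimes P(f_{|Z}|\pi_2)=\Delta_{Y,Z}(p_f)+f_{|Y}\otimes f_{|Z}.\]
So $p_f$ is primitive. The $P(h)$ form a basis of $\bfbool(X)$. By (\ref{eqprim}), the coefficient of $P(h_1)\otimes P(h_2)$ in $\Delta_{Y,Z}\big(\sum c_hP(h)\big)$ is $c_{h_1\star h_2}$. Hence a primitive element involves no decomposable $h$.
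\end{proof}

\subsection{Existence and uniqueness}

For $X\neq\emptyset$ and $\pi\in\parti(X)$, let $J_\pi$ be the subspace of $\bfbool(\pi)\otimes\bfbool(X)$ spanned by the tensors $g\otimes h$ with $\ic(g)>1$ or $\ic(h)>|\pi|$.

\begin{theo}\label{theocan}
There is a unique contraction-restriction coproduct $\dcan$ on $\bfbool$ such that, for every indecomposable $f\in\rmbool(X)$ and every $\pi\in\parti(X)$,
\begin{equation}\label{eqlead}
\dcan_\pi(f)\equiv f/\pi\otimes f|\pi\mod J_\pi.
\end{equation}
It has integer coefficients, coincides with $\delta^W$ on $\bfboolmax$, and commutes with $D_n$ for all $n\neq0$.
\end{theo}

\begin{proof}
We start with two remarks. First, for indecomposable $f$, the tensor $f/\pi\otimes f|\pi$ lies in $J_\pi$ exactly when $\pi$ is not strong. So the right side of (\ref{eqlead}) can be replaced by $\delta^S_\pi(f)$. Second, if a family $\delta$ satisfies (A1), then $\delta_\pi$ sends decomposable functions into $J_\pi$.

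\medskip
\textit{First step: the construction.} Consider the character $\varphi=\eps\circ P$, and put
\begin{align*}
N&=\sum_\pi(\varphi\otimes\id)\circ\delta^S_\pi,&\Theta&=P\circ N^{-1},&\dcan_\pi&=(\Theta\otimes\Theta)\circ\delta^S_\pi\circ\Theta^{-1}.
\end{align*}
By (A1) for $\delta^S$, $N$ is an algebra endomorphism. It is unitriangular, since $1_X$ is strong for an indecomposable function, and $\varphi=1$ on functions on one point. So these formulas make sense, $\Theta$ is unitriangular, and all coefficients are integers. The map $D_n$ preserves components, and commutes with products, restrictions and contractions. Hence it commutes with $P$, $\delta^S$, $N$ and $\dcan$.

By (A3) for $\delta^S$, $\eps\circ N=\varphi$, so $\eps\circ\Theta=\eps$. Therefore $\dcan$ inherits (A1), (A2) and (A3) from $\delta^S$. As $\Theta$ and $\Theta^{-1}$ are unitriangular, the two remarks give (\ref{eqlead}). By (A2) for $\delta^S$,
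\[\delta^S_\pi\circ N=\sum_{\rho\geq\pi}(\varphi\otimes\id\otimes\id)\circ(\delta^S_{\rho/\pi}\otimes\id)\circ\delta^S_\pi=(N\otimes\id)\circ\delta^S_\pi.\]
As $\Theta\circ N=P$, we deduce that
\begin{equation}\label{eqcanP}
\dcan_\pi\circ P=(P\otimes\Theta)\circ\delta^S_\pi.
\end{equation}

\textit{Second step: axiom (A4).} We evaluate both sides on $P(h)$, for $h\in\rmbool(Y\sqcup Z)$ and $\pi=\pi_1\sqcup\pi_2$, using (\ref{eqprim}) and (\ref{eqcanP}). If $\pi$ is strong for $h$, then $h/\pi$ is the product of the contractions of the indecomposable factors of $h$, and these contractions are indecomposable. So, if $Y$ is not a union of components of $h$, both sides are zero. Otherwise, $h=h_1\star h_2$, with $h_1=h_{|Y}$ and $h_2=h_{|Z}$. Then $\pi$ is strong for $h$ if, and only if, each $\pi_i$ is strong for $h_i$. If so, both sides are
\[P(h_1/\pi_1)\otimes P(h_2/\pi_2)\otimes\Theta(h|\pi),\]
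and if not, both are zero.

\medskip
\textit{Third step: uniqueness.} Let $\calQ$ be $\bfbool$ or $\bfboolmax$. In both cases, $\calQ$ is stable under $\delta^S$, under $P$ and $N$, and under their inverses. Let $\delta$ be a contraction-restriction coproduct on $\calQ$ which satisfies (\ref{eqlead}). We prove that $\delta=\dcan$ on $\calQ$. For $\calQ=\bfbool$, this is the uniqueness. For $\calQ=\bfboolmax$ and $\delta=\delta^W$, it shows that $\dcan$ extends $\delta^W$.

Put $E_\pi=(\eps\otimes\id)\circ\delta_\pi$. Applying $\eps$ to the middle factor in (A2), and using (A3),
\begin{equation}\label{eqE}
(\id\otimes E_\pi)\circ\delta_\rho=\begin{cases}\delta_\rho&\text{if }\pi=\rho,\\0&\text{otherwise}.\end{cases}
\end{equation}
So the $E_\pi$ are orthogonal idempotents. Let $\Theta'$ be the algebra endomorphism of $\calQ$ which sends each indecomposable $f$ on $X$ to $E_{1_X}(f)$. By (\ref{eqlead}) for $\pi=1_X$, it is unitriangular. By (A1) and orthogonality, $E_\pi\circ\Theta'(h)$ is $\Theta'(h)$ if $\pi$ is the set of components of $h$, and $0$ otherwise. So the image of $E_\pi$ is spanned by the $\Theta'(h)$, where $h$ has set of components $\pi$.

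Let $f$ be an indecomposable function in $\calQ(X)$. By (A4) and (\ref{eqE}), $\delta_\pi(p_f)$ belongs to the tensor product of the space of primitive elements of $\calQ(\pi)$ with the image of $E_\pi$. By Lemma \ref{lemprim}, $\delta_\pi(p_f)=(P\otimes\Theta')(z)$, where $z$ is a combination of tensors $g\otimes h$ with $\ic(g)=1$ and $\ic(h)=|\pi|$. Modulo $J_\pi$,
\[z\equiv\delta_\pi(p_f)\equiv\delta_\pi(f)\equiv\delta^S_\pi(f).\]
Both ends are combinations of basis tensors which are not in $J_\pi$, so $z=\delta^S_\pi(f)$. Thus $\delta_\pi\circ P=(P\otimes\Theta')\circ\delta^S_\pi$ on indecomposable functions, and on $\calQ$ by (A1). Applying $\eps\otimes\id$ and summing over $\pi$, we obtain $P=\Theta'\circ N$. So $\Theta'=\Theta$ on $\calQ$, and (\ref{eqcanP}) gives $\delta=\dcan$.
\end{proof}

By Theorem \ref{theopoly}, $\Phi$ is also the unique double bialgebra morphism for $\dcan$.

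\begin{example}
Let $f$ and $\pi_0$ be as in Example \ref{exthree}, and let $\pi_1,\pi_2$ be the other partitions of $X=[3]$ with two blocks. Then
\begin{align*}
p_f&=f-f|\pi_0-f|\pi_1-f|\pi_2+2(f|0_X),&N(f)&=p_f+f|\pi_0.
\end{align*}
As $N=P$ on sets with at most two elements, $\Theta(f)=f-f|\pi_0$. We find $\dcan_\pi(f)=\delta^W_\pi(f)$ for $\pi\neq1_X$, and $\dcan_{1_X}(f)=f/1_X\otimes(f-f|\pi_0)$.
\end{example}

\section{Obstructions to positivity}\label{s5}

In this section, $\K=\mathbb{R}$. We work with isomorphism classes, and the coproducts are not assumed to come from species.

\begin{defi}
Let $H$ be a subbialgebra of $\calH_{\bfbool}$ spanned by isomorphism classes. A coproduct $\delta$ on $H$ is positive if its counit is $\eps$, if $(H,\star,\Delta,\delta)$ is a double bialgebra, and if its coefficients in the basis of isomorphism classes are nonnegative. A positive extension is a positive coproduct on $\calH_{\bfbool}$ which coincides with $\delta^W$ on the classes of elements of $\rmboolmax$.
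\end{defi}

For instance, $\delta^+$ is a positive extension. We say that a tensor \emph{contains} a basis tensor if the corresponding coefficient is nonzero. For a positive $\delta$, no cancellation occurs in the composites of $\star$, $\Delta$, $\delta$ and $\eps$. In particular, the counit axiom gives:
\begin{equation}\label{eqleft}
\text{if $\delta(\ov f)$ contains $\ov g\otimes\ov h$ with $g$ modular, then $\ov h=\ov f$.}
\end{equation}

\subsection{Change of sign}

\begin{lemma}\label{lemcolor}
Let $\delta$ be a positive extension, and let $f\in\rmbool(X)$ be indecomposable.
\begin{enumerate}
\item There is at most one $c$ such that $\delta(\ov f)$ contains $\bullet_c\otimes\ov f$.
\item If $X=Y\sqcup Z$, where $f_{|Y}$ and $f_{|Z}$ are indecomposable and belong to $\rmboolmax$, then $c$ exists, and $c\neq f(Y)+f(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $c$ and $c'$ both have this property, then $(\id\otimes\delta)\circ\delta(\ov f)$ contains $\bullet_c\otimes\bullet_{c'}\otimes\ov f$. By coassociativity, some $\delta(\ov h)$ contains $\bullet_c\otimes\bullet_{c'}$. By (\ref{eqleft}), $\ov h=\bullet_{c'}$. As $\delta(\bullet_{c'})=\bullet_{c'}\otimes\bullet_{c'}$, we obtain $c=c'$.

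2. Put $h=f_{|Y}\star f_{|Z}$. As $\delta(\ov{f_{|Y}})$ contains $\bullet_{f(Y)}\otimes\ov{f_{|Y}}$, and similarly for $Z$, (\ref{eqcoint}) shows that $(\Delta\otimes\id)\circ\delta(\ov f)$ contains $\bullet_{f(Y)}\otimes\bullet_{f(Z)}\otimes\ov h$. So $\delta(\ov f)$ contains $\ov g\otimes\ov h$, for a function $g$ on two points with values $f(Y)$ and $f(Z)$ on the singletons. As $\ov h\neq\ov f$, $g$ is not modular, by (\ref{eqleft}). Its value $c$ on the whole set is therefore not $f(Y)+f(Z)$.

By Theorem \ref{theomax}, $g$ belongs to $\rmboolmax$, so $\delta(\ov g)$ contains $\bullet_c\otimes\ov g$. By coassociativity, $\delta(\ov f)$ contains a tensor with left factor $\bullet_c$. By (\ref{eqleft}), this tensor is $\bullet_c\otimes\ov f$.
\end{proof}

\begin{theo}\label{theosign}
No positive extension commutes with $D_{-1}$.
\end{theo}

\begin{proof}
Let $f\in\rmbool([4])$ be given, as in Example \ref{exgraph}, by the cycle with edges $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,1\}$, of weights $1,1,-1,-1$. It is indecomposable, and the permutation $(1\,3)(2\,4)$ sends it to $D_{-1}f$. By Lemma \ref{lemcolor} with $Y=\{1,2\}$ and $Z=\{3,4\}$, $\delta(\ov f)$ contains $\bullet_c\otimes\ov f$ for a unique $c$, and $c\neq0$. If $\delta$ commuted with $D_{-1}$, then $\delta(\ov f)$ would also contain $\bullet_{-c}\otimes\ov f$, a contradiction.
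\end{proof}

\subsection{Other groups of values}

Let us replace $\Z$ by an abelian group $G$. Section \ref{s2} and Lemma \ref{lemcolor} use only the group law, and remain valid; $\rmboolmax$ is now the species of the functions given by generic pairs with values in $G$.

\begin{prop}\label{propgroup}
Let $G$ be a nonzero abelian group. For boolean functions with values in $G$, a positive extension exists if, and only if, $G$ is infinite.
\end{prop}

\begin{proof}
If $G$ is infinite, fix distinct elements $a_0=0,a_1,a_2,\ldots$ of $G$. In Definition \ref{defiw}, take for $w(f)$ the first $f(X)+a_i$ which is not in $F(f)$. Then Remark \ref{remw} applies.

Let $G$ be finite. By Lemma \ref{lemcolor}, it suffices to find an indecomposable $f$ such that $f(X)-f(Y)-f(Z)$ takes every value in $G$, when $X=Y\sqcup Z$ runs over the decompositions allowed in this lemma. We use Example \ref{exgraph}.

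If $|G|\geq3$, take a cycle in which each nonzero element of $G$ is the weight of two edges. Removing any two edges leaves two paths, which give elements of $\rmboolmax$. Each element of $G$ is a sum of two nonzero elements, so every value is reached.

If $G=\Z/2\Z$, take the hyperedges $\{1,2\}$, $\{1,2,4\}$ and $\{2,3,4\}$ on $[4]$, with weight $1$. The restrictions to $Y=\{2,3,4\}$ and to $Y=\{1,2,4\}$ are indecomposable and belong to $\rmboolmax$. The corresponding differences are $0$ and $1$.
\end{proof}

\subsection{Matroids}

We identify a matroid with its rank function. The product $\star$ is then the direct sum, and the indecomposable matroids are the connected ones. Matroids span a subbialgebra of $\calH_{\bfbool}$ which is not stable under $\delta^W$ \cite[Theorem 4.25]{F}. The next result shows that, in contrast with Theorem \ref{theomain}, no correction of the contraction can repair this. Let $M$ be the graphic matroid, on eight elements, of a cycle of length four with every edge doubled.

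\begin{theo}\label{theomat}
Let $H$ be spanned by a class of matroids which contains $M$ and is stable under direct sums and restrictions. Then $H$ has no positive coproduct. This applies to all matroids, to graphic matroids, and to linear matroids over any field.
\end{theo}

\begin{proof}
Assume that $\delta$ is positive. For $\lambda\in H^*$, put $L_\lambda=(\lambda\otimes\id)\circ\delta$. Let $*$ be the convolution product attached to $\Delta$. By (\ref{eqcoint}) and the counit axiom,
\begin{align*}
L_{\lambda*\mu}&=L_\lambda*L_\mu,&L_{\varepsilon_\Delta}(x)&=\varepsilon_\Delta(x)1,&L_{\eps}&=\id.
\end{align*}
We compare forms and endomorphisms coefficientwise. By positivity, $\lambda\leq\mu$ implies $L_\lambda\leq L_\mu$. If $\lambda$ vanishes on $1$ and on decomposable classes, then $\lambda(xy)=\lambda(x)\varepsilon_\Delta(y)+\varepsilon_\Delta(x)\lambda(y)$. As $\delta$ is multiplicative, $L_\lambda$ satisfies the same identity, so it also vanishes on $1$ and on decomposable classes.

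\medskip
\textit{First step.} Let $u_k$ be the form equal to $1$ on matroids with $k$ elements, and to $0$ on the others. Then $u_k=u_1^{*k}/k!$. Let $f$ be indecomposable. As $0\leq u_1\leq\eps$, $L_{u_1}(\ov f)=c\ov f$, with $0\leq c\leq1$. As $\eps\leq\sum_ku_k$, we have $\ov f\leq\sum_kL_{u_1}^{*k}(\ov f)/k!$. Only the term $k=1$ can contain $\ov f$, so $c=1$. Thus $L_{u_1}$ is the projection on the indecomposable classes, and for every matroid $f$ of the class,
\[L_{u_k}(\ov f)=\sum_{\pi\in\EW(f),\ |\pi|=k}\ov{f|\pi}.\]

\textit{Second step.} The only connected matroid on two elements is a parallel pair. Let $v$ be the form equal to $1$ on its class, and to $0$ on the others. Then $L_v$ vanishes on $1$ and on decomposable classes. Moreover, $0\leq u_2-v\leq\eps$ and $u_2-v\leq u_2$. So, for indecomposable $f$, $L_{u_2-v}(\ov f)$ is a nonnegative multiple of $\ov f$, bounded by $L_{u_2}(\ov f)$, which does not contain $\ov f$. Hence $L_v(\ov f)=L_{u_2}(\ov f)$.

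Let us say that two blocks of a weak partition form a link if their union is in $\calB(f)$. Put $a=v*u_3$ and $b=v*v*u_1$. By the above, $L_a(\ov f)$ and $L_b(\ov f)$ are sums of the $\ov{f|\pi}$, over the weak partitions $\pi$ with five blocks. In $L_a(\ov f)$, the multiplicity of $\pi$ is its number of links. In $L_b(\ov f)$, it is its number of ordered pairs of disjoint links.

\medskip
\textit{Last step.} The forms $a$ and $b$ are supported on matroids with five elements. There, $a$ counts the parallel pairs, so $a\leq10$, and $b$ counts the ordered pairs of disjoint parallel pairs. If $b=0$, at most one parallel class has several elements, and it has at most three, so $a\leq3$. Hence $a\leq3u_5+7b$, and
\[L_a(\ov M)\leq3L_{u_5}(\ov M)+7L_b(\ov M).\]
Let $M'$ be the direct sum of a circuit with four elements and of four coloops. The weak partitions $\pi$ such that $\ov{M|\pi}=\ov{M'}$ consist of one of the $16$ cycles of length four and of four singletons. Each singleton is parallel to an edge of the cycle, and no two singletons are parallel. So $\pi$ has four links, all containing the cycle. Comparing the coefficients of $\ov{M'}$, we obtain $64\leq48$, a contradiction.
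\end{proof}

\begin{thebibliography}{99}

\bibitem{AM1} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series, vol. 29, American Mathematical Society, 2010.

\bibitem{AM2} M. Aguiar and S. Mahajan, \emph{Hopf monoids in the category of species}, Contemp. Math. \textbf{585} (2013), 17--124.

\bibitem{CEM} D. Calaque, K. Ebrahimi-Fard and D. Manchon, \emph{Two interacting Hopf algebras of trees}, Adv. in Appl. Math. \textbf{47} (2011), 282--308.

\bibitem{DCP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{EF} K. Ebrahimi-Fard and G. Fl\o ystad, \emph{Eight times four bialgebras of hypergraphs, cointeractions, and chromatic polynomials}, arXiv:2212.03501.

\bibitem{FM1} G. Fl\o ystad and D. Manchon, \emph{Submodular functions, generalized permutahedra, conforming preorders, and cointeracting bialgebras}, arXiv:2409.08200.

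\bibitem{FM2} G. Fl\o ystad and D. Manchon, \emph{Extended generalized permutahedra, and cointeracting bialgebras}, arXiv:2607.10683.

\bibitem{Fgraphs} L. Foissy, \emph{Chromatic polynomials and bialgebras of graphs}, arXiv:1611.04303.

\bibitem{Fantipode} L. Foissy, \emph{Bialgebras in cointeraction, the antipode and the eulerian idempotent}, arXiv:2201.11974.

\bibitem{Fcontr} L. Foissy, \emph{Contractions and extractions on twisted bialgebras and coloured Fock functors}, arXiv:2301.09447.

\bibitem{F} L. Foissy, \emph{Bialgebraic structures on boolean functions}, arXiv:2601.13773.

\bibitem{FCTB} L. Foissy, \emph{Combinatorial twisted bialgebras and combinatorial twisted double bialgebras}, arXiv:2610.06256.

\bibitem{GS} V. Gruji\'c and T. Stojadinovi\'c, \emph{Hopf algebra of building sets}, arXiv:1212.2910.

\bibitem{Schmitt} W. R. Schmitt, \emph{Hopf algebra methods in graph theory}, J. Pure Appl. Algebra \textbf{101} (1995), 77--90.

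\end{thebibliography}

\end{document}
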